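# Minimax rates for the unwrapped regression function in nonparametric regression with circular responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In regression with a circular response, a real function of $d$ covariates is observed with noise and modulo $2\pi$. The known rates for this model have the same exponents as for a real response, and they require a sample dense enough to follow every turn of the function. We remove this requirement and determine the minimax risk of estimating the function itself, for a uniform random design and up to factors $n^{o(1)}$. On a Sobolev ball of fixed radius and smoothness $s\ge1$, the exponent of the squared $L^2$ risk is the smaller of $2s/(2s+d)$ and a new exponent, equal to $8s/(d(d+4-2s))$ for $s\le2$ and to $4s^2/d^2$ for $s\ge2$. It is attained adaptively. On Hölder balls whose radius is a power of $n$, we obtain the pointwise rate for every smoothness and dimension, apart from one critical power. For smoothness in $[1,2)$, the rotation between two points can be estimated with negligible relative error up to the square of the Nyquist frequency, long after the mean direction has ceased to be estimable.

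## 1. Introduction

Many measurements are angles: the heading of an animal, the direction of the wind, the phase of a radar echo. Such an observation gives a position on the circle, but not the number of turns made to reach it. This paper determines how much accuracy is lost through that missing integer.

We observe $n$ independent pairs $(X_i,\Theta_i)$ with
$$\Theta_i=\varphi(X_i)+\zeta_i\pmod{2\pi},\tag{1.1}$$
where $X_i$ is uniform on $D=[0,1]^d$, $\zeta_i$ is a circular error and $\varphi:D\to\mathbb R$. We call $m=\varphi \bmod 2\pi$ the *mean direction* and $\varphi$ the *phase*. A continuous mean direction on $D$ has a continuous phase, unique up to a multiple of $2\pi$. The difference $\varphi(x)-\varphi(x_0)$ is the total angle through which $m$ turns between $x_0$ and $x$.

In the parametric literature, Gould [14] took $\varphi$ linear, while Fisher and Lee [8] used a link function confining it to one turn. Di Marzio et al. [4] estimated $m$ nonparametrically by smoothing $\sin\Theta$ and $\cos\Theta$. Nguyen, Pham Ngoc and Rivoirard [19] made this approach adaptive and proved upper and lower bounds on Hölder balls. Their exponent is that of regression with a real response. It is natural to ask whether the circle ever changes the exponent.

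Estimating $\varphi$ is known in signal processing as phase unwrapping. The classical condition of Itoh [15] asks that the phase vary by less than $\pi$ between neighbouring samples. Higher-order differences relax it [1, 11]. Statistical guarantees were obtained by Cucuringu and Tyagi [3] and by Fanuel and Tyagi [6, 7]. The last two papers are the closest to ours. They recover the usual uniform rates on a grid, for Lipschitz functions and for univariate Hölder functions, under an Itoh-type condition. In a Bayesian setting, Garban and Sepúlveda [10] found a phase transition for the reconstruction of the planar discrete Gaussian free field from its wrapped values. To our knowledge, the minimax risk was unknown once neighbouring samples can no longer be matched.

*Our contributions.* We solve this problem at the level of exponents in two settings.

1. On Sobolev balls of any smoothness $s\ge1$ and in any dimension, the minimax squared risk is $n^{-\kappa(s)+o(1)}$, where
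$$\kappa(s)=\min\Big\{\frac{2s}{2s+d},\ \kappa_w(s)\Big\},\qquad 
\kappa_w(s)=\begin{cases}\dfrac{8s}{d(d+4-2s)},&1\le s\le2,\\[2mm] \dfrac{4s^2}{d^2},&s\ge2.\end{cases}\tag{1.2}$$
Wrapping can therefore cost a power of $n$ relative to Stone's rate [22], even on a fixed ball.
2. On Hölder balls of radius $n^a$, we find the minimax risk for $\varphi(x)-\varphi(x_0)$ for all smoothness levels $\beta>0$, all $d$ and all $a\ne\beta/d$.

The upper bounds are Theorems 3.2 and 3.3, and the lower bounds are Theorem 3.5. The main new tool is Proposition 3.4, which constructs a smooth random phase that erases nearly all the information in the sample.

Several ingredients come from elsewhere. Local polynomial fitting of a phase appears in [16], and our pair statistic is a random-design version of least squares unwrapping [12]. Random sampling is known to prevent aliasing [20], and close pairs of design points are known to improve variance estimation [21]. Our bandwidth rule is the version of Lepski's method [17] given in [13]. The lower bound borrows the Fourier criterion for a wrapped Gaussian vector to be nearly uniform [18], and the grouping of charges into neutral clusters from Fröhlich and Spencer [9].

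*Plan.* Section 2 describes the estimators, Section 3 states the results, and Section 4 contains the proofs.

*Notations.* We write $|\cdot|$ for the maximum norm of a vector and for the volume of a set. We put $d_c(\theta,\theta')=1-\cos(\theta-\theta')$ and $\|f\|_*=\min_{c\in\mathbb R}\|f-c\|_2$. For a cube $Q$, the quantity
$$d_Q(f,g)=\Big(|Q|^{-1}\int_Qd_c(f,g)\Big)^{1/2}$$
satisfies the triangle inequality.

Throughout, $n$ is large, and $a_n\preceq b_n$ means $a_n\le n^{o(1)}b_n$. Constants $C,c>0$ may depend on all parameters that are fixed as $n\to\infty$. The constant in an exponent $O(\eta)$ depends only on $d$ and the smoothness. An event is *overwhelming* if its complement has probability $O(n^{-b})$ for every $b$, uniformly over the class considered. Sides of cubes partitioning $D$ are rounded to reciprocals of integers. Estimators may be randomized.

## 2. The estimation procedure

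### 2.1. The framework

**Assumption 2.1.** The errors are independent of the design and have a known density on the circle that is positive, even and $C^\infty$. The numbers $\rho_k=\mathbb E\cos(k\zeta)$ are nonzero, and $\rho_1>0$.

This assumption is in force throughout. The centred von Mises, wrapped normal and wrapped Cauchy laws satisfy it. When $d=1$, the warping transformation of [19] reduces a design with known invertible distribution function to the uniform one.

**Definition 2.2.** Let $\beta>0$ and $l=\lceil\beta\rceil-1$. The Hölder ball $\mathcal H(\beta,L)$ consists of the functions on $D$ whose partial derivatives of orders $1,\dots,l$ are bounded by $L$, and whose derivatives of order $l$ are $(\beta-l)$-Hölder with constant $L$. The Sobolev ball $\mathcal S(s,L)$ consists of the restrictions to $D$ of functions with $\|(1-\Delta)^{s/2}\varphi\|_{L^2(\mathbb R^d)}\le L$. We write $\|\cdot\|_{H^s}$ for the associated norm.

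We use two building blocks. Each can also be applied to the residuals $\Theta_i-\tilde\varphi(X_i)$ of a fresh subsample, where $\tilde\varphi$ is an earlier estimate. These residuals follow (1.1) with phase $f=\varphi-\tilde\varphi$.

### 2.2. Local fitting of the phase

Let $l=\lceil\beta\rceil-1$ or $l=\lceil s\rceil-1$, and partition $D$ into cubes $Q$ of side $t$. Let $\mathcal P_Q$ be the set of polynomials of degree at most $l$ whose coefficients, in coordinates mapping $Q$ onto $D$, lie in $n^{-1}\mathbb Z\cap[-n^{l+2},n^{l+2}]$. On each cube define
$$\widehat P_t\in\operatorname*{argmax}_{P\in\mathcal P_Q}\sum_{i:X_i\in Q}\cos(\Theta_i-P(X_i)).$$
Unlike a smoother of $\sin\Theta$ and $\cos\Theta$, this fit allows many turns inside a cube.

### 2.3. Estimation from close pairs

Extend functions on $D$ evenly in each coordinate to the torus $\mathbb T=(\mathbb R/2\mathbb Z)^d$, equipped with its uniform probability measure. This preserves $\|\nabla f\|_2$ and Hölder constants of order at most one. Giving independent random signs to the coordinates of $X_i$ makes the design uniform on $\mathbb T$ and preserves (1.1).

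Let $K_h(y)=h^{-d}\mathbf 1_{|y|\le h}$. Its Fourier coefficients are $\widehat K(hk)$, where $\widehat K(\xi)=\prod_j\sin(\pi\xi_j)/(\pi\xi_j)$. For a real trigonometric polynomial $g(y)=\sum_{0<|k|\le1/h}g_ke^{\mathrm i\pi\langle k,y\rangle}$, put
$$u(y)=\sum_k\frac{g_k\,e^{\mathrm i\pi\langle k,y\rangle}}{1-\widehat K(hk)},\qquad \|g\|_{-1}^2=\sum_k\frac{|g_k|^2}{|k|^2}.$$
Since $u-K_h*u=g$, we have
$$\int fg=\frac12\iint K_h(y-y')\,(u(y)-u(y'))\,(f(y)-f(y')).\tag{2.1}$$
Only increments of $f$ over distances at most $h$ appear on the right.

For an integer $q\ge2$, choose $\bar w(\theta)=\sum_k c_k\sin k\theta$, a finite sum, with $\bar w(\theta)=\theta+O(|\theta|^q)$ at zero. A Taylor polynomial of $\arcsin$ evaluated at $\sin\theta$ will do. Put $w(\theta)=\sum_kc_k\rho_k^{-2}\sin k\theta$, so that $\mathbb Ew(\theta+\zeta_1-\zeta_2)=\bar w(\theta)$.

Split the sample into $\lceil\log^2n\rceil$ blocks of equal size $N$. Let $T_h(g)$ be the median over the blocks of
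$$\frac1{N(N-1)}\sum_{i<j}K_h(X_i-X_j)\,(u(X_i)-u(X_j))\,w(\Theta_i-\Theta_j).\tag{2.2}$$
The noise level of this statistic is
$$\sigma_h=\frac1{h\sqrt n}+\frac1{nh^{1+d/2}}.$$
The bandwidth $h$ may be far below the typical spacing $n^{-1/d}$ of the design.

### 2.4. Bandwidth selection

Fix a smooth even function $\phi$ on $\mathbb R^d$, with values in $[0,1]$, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. Set
$$\Phi_r(y)=\sum_k\phi(rk)e^{\mathrm i\pi\langle k,y\rangle},\qquad \Psi_r=\Phi_r-\Phi_{2r}.$$
For dyadic $R\le1/2$, the function $\Phi_R*f-\int f$ is the sum of the $\Psi_r*f$ over dyadic $r\in[R,1/2]$.

To estimate $\Psi_r*f(z)$, take $\bar w=\sin$. For each dyadic $h\in[1/n,r]$ form the interval
$$T_h(\Psi_r(\cdot-z))+[-2\tau_h,2\tau_h],\qquad \tau_h=(\log n)^3\sigma_h\,r^{1-d/2}.$$
Select the largest $\widehat h$ such that the intervals with $h\le\widehat h$ have a common point. Take the midpoint of their intersection, clipped to $[-n,n]$. The sum of these estimates over $r$ is denoted by $\widehat f_R(z)$.

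## 3. Theoretical results

### 3.1. Minimax rates of convergence

We first control the estimator of Section 2.4.

**Proposition 3.1.** *Let $d\ge4$ and let $R\in[n^{-1/d},1/2]$ be dyadic. If the phase $f$ satisfies $G:=\|\nabla f\|_2\le C$, then*
$$\mathbb E\|\widehat f_R-f\|_*^2\le (\log n)^{C}\Big(G^2R^2+\frac1{nR^d}+n^{-\frac2{d+2}}R^{2-\frac d2}G^{3-\frac2{d+2}}\Big).$$

The first two terms are the usual squared bias and variance. The third is the cost of wrapping. Iterating this estimator, or combining local fits at two scales, gives the following result.

**Theorem 3.2.** *Let $d\ge1$ and $L,\varepsilon>0$. There is an estimator $\widehat\varphi$, not depending on $s$, such that for every $s\ge1$ and all large $n$,*
$$\sup_{\varphi\in\mathcal S(s,L)}\mathbb E\min_{k\in\mathbb Z}\|\widehat\varphi-\varphi-2\pi k\|_2^2\le n^{-\kappa(s)+\varepsilon}.$$

For pointwise estimation, fix distinct $x,x_0\in(0,1)^d$ and write $\Delta(\varphi)=\varphi(x)-\varphi(x_0)$. Let $L=n^a$ with $a\ge0$ and $a\ne\beta/d$, and put
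$$\lambda=Ln^{-\beta/d}.$$
If $a<\beta/d$, set $\psi_n=\lambda^{d/(2\beta+d)}$, the rate for a real response. If $a>\beta/d$, set $\psi_n=\min\{L,\psi_n^\circ\}$, with $\psi_n^\circ$ given by the following table.

| | $0<\beta\le1$ | $1<\beta<2$ | $\beta\ge2$ |
|---|---|---|---|
| $d=1$ | $\sqrt n\,\lambda^{3/(2\beta)}$ | $\sqrt n\,\lambda^{3/(4-2\beta)}$ | $\infty$ |
| $d\ge2$ | $\lambda^{2d/(d-2+2\beta)}$ | $\lambda^{2/(2-\beta)}$ | $\infty$ |

**Theorem 3.3.** *For all $\beta>0$, $d\ge1$ and $a$ as above,*
$$\inf_{\widehat\Delta}\sup_{\varphi\in\mathcal H(\beta,L)}\mathbb E(\widehat\Delta-\Delta(\varphi))^2\preceq\psi_n^2.$$

### 3.2. Minimax lower bounds

Suppose a cube contains about $N$ design points. The next result shows that a random phase of smoothness $\beta$, with amplitude slightly above $N^{\max(\beta,2)/d}$, can conceal any function added to it on that cube.

**Proposition 3.4.** *Fix $\beta,\varepsilon>0$ and $u,v\ge0$. Let $R=n^{-u}$ and $A=n^v$ satisfy*
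$$nR^d\le n^{-\varepsilon}A^{d/\max(\beta,2)}.\tag{3.1}$$
*Let $B\subset D$ be a cube of side at least $R$. There is a smooth Gaussian field $W$, independent of the design and the errors, and there is a set $I\subset\{1,\dots,n\}$ split into clusters $\mathcal C$, with the following properties. The clusters depend only on the design, and the design points of each cluster form a set of diameter at most $CR$.*

*(i) The field $W$ vanishes at distance more than $CR$ from $B$. With probability $1-o(1)$,*
$$\|W\|_\infty\le n^\varepsilon A,\qquad W\in\mathcal H(\beta,n^\varepsilon AR^{-\beta}),\qquad\|W\|_{H^\beta}\le n^\varepsilon AR^{-\beta}|B|^{1/2}.$$

*(ii) For every cube $Q$ of side at least $R$,*
$$\mathbb E\,\#\{i\in I:X_i\in Q\}\le n^{2+\varepsilon}(R/A)^d|Q|.$$
*If $Q$ has side $R$, the right side is at most $n^{-\varepsilon}$.*

*(iii) Let $\mathbb Q_f$ be the law of the responses given the design when $\varphi=f+W$, with $W$ integrated out. On a design event of probability $1-o(1)$, for all $f,f'$ vanishing on $D\setminus B$ and all real numbers $c_{\mathcal C}$,*
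$$\mathrm{TV}(\mathbb Q_f,\mathbb Q_{f'})\le\frac1n+C\Big(\sum_{\mathcal C}\sum_{i\in\mathcal C}d_c\big((f-f')(X_i),c_{\mathcal C}\big)\Big)^{1/2}.$$

It follows that both upper bounds are sharp.

**Theorem 3.5.** *In the settings of Theorems 3.2 and 3.3 respectively,*
$$\inf_{\widehat\varphi}\sup_{\varphi\in\mathcal S(s,L)}\mathbb E\|\widehat\varphi-\varphi\|_*^2\succeq n^{-\kappa(s)},\qquad 
\inf_{\widehat\Delta}\sup_{\varphi\in\mathcal H(\beta,L)}\mathbb E(\widehat\Delta-\Delta(\varphi))^2\succeq\psi_n^2.$$

**Remark 3.6.** For $1\le s\le2$, wrapping lowers the Sobolev exponent exactly when $s<d^2/(2d+8)$. For $s\ge2$, it does so exactly when $2s/d<(\sqrt5-1)/2$. The loss comes entirely from counting turns: by (4.5) below, the mean direction is always estimable at Stone's rate, up to logarithms.

**Remark 3.7.** The trivial estimator of $\Delta(\varphi)$ has worst-case error of order $L$. By Theorems 3.3 and 3.5, this can be improved by a power of $n$ if $a<a^*$, and cannot if $a>a^*$, where
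$$a^*=\max\Big\{\frac\beta d,\frac{2\beta}{d+2-2\beta}\Big\}\quad(\beta\le1),\qquad a^*=\frac{\max(\beta,2)}d\quad(\beta\ge1).$$
On a grid of spacing $n^{-1/d}$, linear phases with slopes in $2\pi n^{1/d}\mathbb Z$ are invisible, so no such improvement is possible beyond the Nyquist exponent $a=1/d$.

When $a>\beta/d$, a bump of height one and width $o(n^{-1/d})$ belongs to the class and misses the sample with probability tending to one. The value $m(x)$ is then not uniformly consistently estimable. For $\beta/d<a<a^*$, one can therefore estimate how far the direction has turned, with error $o(L)$, without being able to estimate the direction anywhere.

## 4. Proofs

### 4.1. Preliminary results

We use the Bramble–Hilbert lemma, valid for fractional orders by [5]. For $s\ge1$ and a partition of side $t$, there is a piecewise polynomial $P_tf$ of degree at most $\lceil s\rceil-1$ such that
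$$\|f-P_tf\|_2+t\|\nabla(f-P_tf)\|_2\le Ct^s\|f\|_{H^s}.\tag{4.1}$$
The gradient is taken cube by cube.

**Lemma 4.1.** *Let $nt^d\ge1$. On an overwhelming event, every cube of the partition satisfies*
$$d_Q(\widehat P_t,\varphi)\le C\min_{P\in\mathcal P_Q}d_Q(P,\varphi)+\frac{C\log n}{\sqrt{nt^d}}.$$

*Proof.* The variables $\mathbf 1_Q(X_i)[\cos\zeta_i-\cos(\Theta_i-P(X_i))]$ are bounded by $2$. Their mean is $\rho_1\int_Qd_c(P,\varphi)$, and their second moment is at most $2\int_Qd_c(P,\varphi)$. By Bernstein's inequality, their average differs from its mean by at most half the mean plus $C\log^2n/n$, on an overwhelming event. There are polynomially many pairs $(Q,P)$, and $\widehat P_t$ minimizes the average. ∎

In each application, the approximating polynomial has coefficients in $[-n^{l+2},n^{l+2}]$ once its constant term is reduced modulo $2\pi$. Rounding it to $\mathcal P_Q$ costs $O(1/n)$.

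**Lemma 4.2.** *There is $c_0>0$ with the following property. If $Q$ has side $t$, $\deg P\le l$ and $d_Q(P,0)\le c_0$, then for some $k\in\mathbb Z$,*
$$\sup_Q\big(|P-2\pi k|+t|\nabla P|\big)\le Cd_Q(P,0)\le1/2.$$

*Proof.* Rescale to $Q=D$ and reduce the constant coefficient to $[-\pi,\pi]$. For $l\ge1$ and $P=\sum p_\alpha y^\alpha$, the van der Corput estimate of [2] states that
$$\Big|\int_De^{\mathrm iP}\Big|\le C\Big(\sum_{\alpha\ne0}|p_\alpha|\Big)^{-1/l}.$$
So the polynomials with $d_D(P,0)^2\le1/2$ form a compact set, which is also true for $l=0$. On that set, $d_D(P,0)$ vanishes only at $P=0$. For small $c_0$ we therefore have $\|P\|_\infty\le\pi$, and hence $d_c(P,0)\ge2P^2/\pi^2$. Equivalence of norms on polynomials finishes the proof. ∎

**Lemma 4.3.** *Let the phase be $f$, and set*
$$b_h(g)=\frac12\iint K_h(y-y')(u(y)-u(y'))\big[\bar w(f(y)-f(y'))-(f(y)-f(y'))\big].$$
*On an overwhelming event,*
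$$\Big|T_h(g)-\int fg-b_h(g)\Big|\le C(\log n)^2\sigma_h\|g\|_{-1}.$$
*If $|f(y)-f(y')|\le n^{-\eta}$ for $|y-y'|\le h$, and $q\ge1/\eta$, then $|b_h(g)|\le\sigma_h\|g\|_{-1}$.*

*Proof.* Every $v\in H^1(\mathbb T)$ satisfies
$$\iint K_h(y-y')|v(y)-v(y')|^2\le Ch^2\|\nabla v\|_2^2.\tag{4.2}$$
Since $1-\widehat K(\xi)\ge c|\xi|^2$ for $|\xi|\le1$, it follows that
$$\iint K_h(y-y')|u(y)-u(y')|^2\le Ch^{-2}\|g\|_{-1}^2.\tag{4.3}$$
By (2.1), the U-statistic (2.2) has mean $\int fg+b_h(g)$. As $w$ is bounded, (4.3) bounds the second moment of its kernel by $Ch^{-d-2}\|g\|_{-1}^2$. By Jensen's inequality and (4.3), the conditional mean of the kernel given one observation has second moment at most $Ch^{-2}\|g\|_{-1}^2$.

Hoeffding's variance formula now bounds the variance of (2.2) by
$$C(N^{-1}h^{-2}+N^{-2}h^{-d-2})\|g\|_{-1}^2.$$
Chebyshev's inequality in each block and a binomial bound for the median give the first claim. For the second, (4.3) gives $|b_h(g)|\le Cn^{-q\eta}h^{-1}\|g\|_{-1}$. ∎

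### 4.2. Proofs of the upper bounds

#### 4.2.1. Proof of Proposition 3.1

Fix $r$, and write $b_h(z)=b_h(\Psi_r(\cdot-z))$. We have $\|\Psi_r\|_{-1}\le Cr^{1-d/2}$. We claim that
$$\|b_h\|_\infty\le Cr^{1-d/2}G,\qquad\|b_h\|_1\le CrhG^2.\tag{4.4}$$
The first bound follows from $|\sin\theta-\theta|\le2|\theta|$, the Cauchy–Schwarz inequality, (4.2) and (4.3).

For the second, let $u$ correspond to $g=\Psi_r$, and put $\epsilon=h/r\le1$. The Fourier coefficients of $\partial_ju$ are $rh^{-2}M_\epsilon(rk)$, where
$$M_\epsilon(\xi)=\mathrm i\pi\xi_j\,(\phi(\xi)-\phi(2\xi))\,\frac{\epsilon^2}{1-\widehat K(\epsilon\xi)}.$$
The function $(1-\widehat K(\epsilon\xi))/\epsilon^2$ is smooth and positive for $0\le\epsilon\le1$ and $1/4\le|\xi|\le1$. All derivatives of $M_\epsilon$ are thus bounded uniformly in $\epsilon$, and Poisson summation gives $\|\nabla u\|_1\le Crh^{-2}$. Hence
$$\int|u(y-z)-u(y'-z)|\,dz\le Cr/h\qquad\text{for }|y-y'|\le h.$$
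Together with $|\sin\theta-\theta|\le\theta^2$ and (4.2), this proves (4.4).

Let $h_1=(nG)^{-2/(d+2)}$. If $h\le h_1$, then $\sigma_h\ge G$, so $|b_h(z)|\le\tau_h$ by (4.4). This applies to the smallest bandwidth in the grid. Let $h_*(z)$ be the largest $h$ such that $|b_{h'}(z)|\le\tau_{h'}$ for all $h'\le h$ in the grid.

For fixed $z$, Lemma 4.3 gives an overwhelming event on which all intervals with $h\le h_*(z)$ contain $\Psi_r*f(z)$. The error is then at most $4\tau_{h_*}$. If $h_*<r$, we have $2h_*>h_1$ and $|b_{2h_*}(z)|>\tau_{2h_*}\ge c\tau_{h_*}$. In all cases the squared error is at most
$$C\tau_r^2+C\sum_{h_1<h\le r}\tau_h|b_h(z)|.$$
Because of the clipping, the complementary event contributes negligibly to the risk.

Integrate over $z$ and use (4.4). For $h>h_1$ we have $h\sigma_h\le n^{-1/2}+Gh_1$. Up to logarithms, the risk at level $r$ is therefore at most
$$\frac1{nr^d}+r^{2-d/2}G^2(n^{-1/2}+Gh_1).$$
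Since $d\ge4$, this is largest at $r=R$, and $R^{2-d/2}n^{-1/2}\le R^2$. There are $O(\log n)$ levels, and $\|f-\Phi_R*f\|_2\le CRG$. ∎

#### 4.2.2. Proof of Theorem 3.2

We first take $s$ as known and work with the loss $\|\cdot\|_*^2$.

**Case 1: $d\ge4$ and $1\le s\le2$.** Choose a dyadic $R\asymp n^{-\kappa(s)/(2s)}$. Suppose that $\tilde\varphi\in\mathcal S(s,L)$ is an estimate whose error $f=\varphi-\tilde\varphi$ satisfies $\mathbb E\|f\|_*^2\le\Lambda R^{2s}$, with $\Lambda\ge1$.

Sobolev interpolation gives $G=\|\nabla f\|_2\le C\|f\|_*^{1-1/s}$. Since $1-1/s\le1/2$, Jensen's inequality yields
$$\mathbb EG^p\le C\Lambda^{3/4}R^{p(s-1)},\qquad0<p\le3.$$
Compute $\widehat f_R$ from fresh residuals. By Proposition 3.1,
$$\mathbb E\|\tilde\varphi+\widehat f_R-\varphi\|_*^2\preceq\Lambda^{3/4}R^{2s}\Big(1+\frac1{nR^{2s+d}}+\big(nR^{d(d+4-2s)/4}\big)^{-\frac2{d+2}}\Big).$$
The parenthesis is bounded, by (1.2). Projecting onto the convex set $\mathcal S(s,L)$ in the Hilbert seminorm $\|\cdot\|_*$ does not increase the error. One step thus replaces $\Lambda$ by $n^{o(1)}\Lambda^{3/4}$. Starting from $\tilde\varphi=0$, a bounded number of steps gives $\Lambda\le n^\varepsilon$.

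**Case 2: $d\le3$ or $s\ge2$.** We prove that the exponent $\min\{2s/(2s+d),4s^2/d^2\}$ is attainable. It equals $\kappa(s)$ here: for $d\le3$ and $s\ge1$, both exponents reduce to $2s/(2s+d)$.

Let $\bar t=n^{-1/(2s+d)}$. By Lemma 4.1 and (4.1),
$$\int_Dd_c(\widehat P_{\bar t},\varphi)\le C(\log n)^2n^{-2s/(2s+d)}\tag{4.5}$$
on an overwhelming event. It remains to choose the right multiple of $2\pi$ at each point.

*A pilot estimate.* Let $t=(\log^3n/n)^{1/d}$. Choose $\tilde\varphi\in\mathcal S(s,L)$ minimizing the number of cubes of side $t$ with $d_Q(\tilde\varphi,\widehat P_t)>c_0/3$, and put $f=\varphi-\tilde\varphi$. By Lemma 4.1, (4.1) and Markov's inequality, the cubes on which $\varphi$ fails this test have total volume at most $Ct^{2s}$, on an overwhelming event. The same then holds for $\tilde\varphi$.

Apply (4.1) to $f$. Outside cubes of total volume $Ct^{2s}$, we have $d_Q(P_tf,0)\le c_0$. Lemma 4.2, (4.1) and Chebyshev's inequality now show that
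$$E=\{\operatorname{dist}(f,2\pi\mathbb Z)>1\}\cup\{|\nabla f|>2/t\}\quad\text{satisfies}\quad|E|\le Ct^{2s}.$$

*The gradient on $E$.* Partition $D$ into cubes of side $R\asymp t^{2s/d}$, with $R^d\ge2|E|$. Write $\nabla f=\nabla P_Rf+e$, so that $\|e\|_2\le CR^{s-1}$. By compactness, a polynomial of bounded degree satisfies $\sup_Q|P|^2\le C|Q|^{-1}\int_{Q'}|P|^2$ whenever $Q'\subset Q$ has at least half the volume of $Q$. Taking $Q'=Q\setminus E$ gives
$$\sup_Q|\nabla P_Rf|^2\le C\Big(t^{-2}+|Q|^{-1}\int_Q|e|^2\Big).$$
Summing over cubes, we obtain $\int_E|\nabla f|^2\le C(t^{2s-2}+R^{2s-2})$.

*The miscounted turns.* Let $F$ be the continuous function equal to $2\pi k$ on $[2\pi k-1,2\pi k+1]$ for each $k$, and linear in between. Then $|\nabla F(f)|\le C|\nabla f|\mathbf 1_E$ almost everywhere. For $d\ge2$, the Sobolev–Poincaré and Hölder inequalities give
$$\|F(f)\|_*^2\le C\|\nabla F(f)\|_{2d/(d+2)}^2\le C|E|^{2/d}\int_E|\nabla f|^2\le C(t^{2s}+R^{2s}).\tag{4.6}$$
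For $d=1$ the same bound holds, since $\|F(f)\|_*^2\le C|E|\,\|f'\|_2^2$.

*The estimator.* Let $[\theta]\in[-\pi,\pi)$ denote $\theta$ modulo $2\pi$. Put
$$\widehat\varphi=\tilde\varphi+[\widehat P_{\bar t}-\tilde\varphi],\qquad\delta=[\widehat P_{\bar t}-\varphi].$$
Then $\varphi-\widehat\varphi=f-[f+\delta]$. This equals $F(f)-\delta$ at points outside $E$ where $|\delta|<2$, and it is everywhere within a constant of $F(f)$. Hence
$$|\varphi-\widehat\varphi-F(f)|\le C(|\delta|+\mathbf 1_E).$$
By (4.5) and (4.6), $\|\widehat\varphi-\varphi\|_*^2\preceq n^{-2s/(2s+d)}+n^{-4s^2/d^2}$ on an overwhelming event. The loss is always bounded, so the same holds in expectation.

**Adaptation.** The function $\kappa$ is continuous, increasing, and tends to $1$. Choose $1=s_1<\dots<s_p$ such that successive values of $\kappa$ differ by at most $\varepsilon$, and $\kappa(s_p)\ge1-\varepsilon$.

Run the estimator for $s_j$ on $\lceil\log^2n\rceil$ disjoint blocks. Let $\mathcal B_j$ consist of the elements of $\mathcal S(1,L)$ at $\|\cdot\|_*$-distance less than $n^{-\kappa(s_j)/2+\varepsilon}$ from more than half of the outputs. Its diameter is at most twice that number. If $s\ge s_j$, it contains $\varphi$ on an overwhelming event, by Markov's inequality and a binomial bound.

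Output a point of the last nonempty set $\mathcal B_1\cap\dots\cap\mathcal B_j$, or $0$ if $\mathcal B_1$ is empty. The risk is at most $Cn^{-\kappa(s)+3\varepsilon}$.

**The additive constant.** Let $c$ attain $\|\varphi-\widehat\varphi\|_*=\|\varphi-\widehat\varphi-c\|_2$. Let $Z$ be the average of $e^{\mathrm i(\Theta_i-\widehat\varphi(X_i))}$ over a reserved half of the sample. Then
$$\mathbb E|Z/\rho_1-e^{\mathrm ic}|^2\le C(\mathbb E\|\varphi-\widehat\varphi\|_*^2+1/n),\qquad |e^{\mathrm i\arg Z}-e^{\mathrm ic}|\le2|Z/\rho_1-e^{\mathrm ic}|.$$
So $\widehat\varphi+\arg Z$ has the required risk modulo $2\pi\mathbb Z$, after renaming $\varepsilon$. ∎

#### 4.2.3. Proof of Theorem 3.3

We have $|\Delta(\varphi)|\le dL$. The zero estimator therefore suffices when $\psi_n=L$, and we assume $\psi_n<L$. After clipping to $[-dL,dL]$, it is enough to bound the error on an overwhelming event.

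**Case 1: $a<\beta/d$.** Take $t=(L^2n)^{-1/(2\beta+d)}$, so that $Lt^\beta=(nt^d)^{-1/2}=\psi_n$, a negative power of $n$. On each cube, $\varphi$ is within $C\psi_n$ of a Taylor polynomial. Lemmas 4.1 and 4.2 give integers $k_Q$ with
$$\sup_Q|\widehat P_t-\varphi-2\pi k_Q|\le C\psi_n\log n=o(1).$$
For adjacent cubes, $k_Q-k_{Q'}$ can be read off at a common boundary point. Aligning all the fits estimates $\Delta(\varphi)$ within $C\psi_n\log n$.

In the remaining cases $a>\beta/d$. Fix a small $\eta>0$ and take $q\ge1/\eta$. Suppose the phase $f$ is $\gamma$-Hölder with constant $G$, where $\gamma\le1$, and that
$$h=(n^\eta G)^{-1/\gamma}\le n^{-1/d}\le R\le1.$$
The function $g=\Phi_R(\cdot-x)-\Phi_R(\cdot-x_0)$ satisfies $\|g\|_{-1}^2\le4\sum_{0<|k|\le1/R}|k|^{-2}$. Also $\|f-\Phi_R*f\|_\infty\le CGR^\gamma$. Lemma 4.3 gives
$$|T_h(g)-\Delta(f)|\preceq GR^\gamma+\frac{\max(1,R^{1-d/2})}{nh^{1+d/2}}.\tag{4.7}$$

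**Case 2: $\beta\le1$.** Apply (4.7) with $f=\varphi$, $\gamma=\beta$, $G=L$ and $R=\nu n^{-1/d}$. For $d=1$ and $\nu=1$, the bound is $\lambda+n^{O(\eta)}\sqrt n\,\lambda^{3/(2\beta)}$. For $d\ge2$, it is
$$\lambda\nu^\beta+n^{O(\eta)}\lambda^{(d+2)/(2\beta)}\nu^{1-d/2}.$$
Choose $\nu$ by $\lambda\nu^\beta=\psi_n$. Then $1\le\nu\le n^{1/d}$, and both terms are at most $n^{O(\eta)}\psi_n$.

**Case 3: $1<\beta<2$.** Put
$$\nu=\lambda^{1/(2-\beta)},\qquad R=\nu n^{-1/d},\qquad G_*=LR^{\beta-1}=n^{2/d}R.$$
The assumption $\psi_n<L$ means $R<1$.

Suppose that $\tilde\varphi\in\mathcal H(\beta,L)$ is an estimate for which $f=\varphi-\tilde\varphi$ has Lipschitz constant at most $G=\Lambda G_*$ on an overwhelming event. Here $\Lambda\ge1$ is deterministic. Initially $\tilde\varphi=0$ and $G=dL$. Set
$$h=n^{-\eta}/G,\qquad r=R\Lambda^{(d+2)/(d+2\beta-2)},\qquad\vartheta=\frac{(\beta-1)(d+2)}{d+2\beta-2}<1.$$
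Direct substitution gives
$$Lr^{\beta-1}=\Lambda^\vartheta G_*,\qquad\sigma_hr^{-d/2}\le n^{O(\eta)}\Lambda^\vartheta G_*.\tag{4.8}$$

We claim that $\Lambda$ can be replaced by $n^{O(\eta)}\Lambda^\vartheta$. If $rn^\eta>1$, the estimate $0$ achieves this, by (4.8). Otherwise, let $z$ range over the centres of a partition of side $rn^\eta$.

On fresh residuals, estimate $\partial_j\Phi_r*f(z)$ by $T_h(g)$, with $g=(\partial_j\Phi_r)(z-\cdot)$. Here $\|g\|_{-1}\le Cr^{-d/2}$. The kernel $\Phi_r$ has mass $O(n^{-b})$ at distances above $crn^\eta$, for every $b$. Thus the reflection at the boundary is negligible, and
$$|\partial_j\Phi_r*f(z)-\partial_jf(z)|\le CLr^{\beta-1}.$$
By Lemma 4.3 and (4.8), we obtain estimates of all the $\nabla\varphi(z)$ within $n^{O(\eta)}\Lambda^\vartheta G_*$. Choose as the new $\tilde\varphi$ any member of $\mathcal H(\beta,L)$ whose gradient fits them to this accuracy. Hölder continuity of the gradients extends the bound to $D$, at a cost $CL(rn^\eta)^{\beta-1}$. This proves the claim.

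After a bounded number of steps, $\Lambda\le n^{O(\eta)}$. A last use of (4.7), with $\gamma=1$, estimates $\Delta(\varphi)=\Delta(\tilde\varphi)+\Delta(f)$ within
$$n^{O(\eta)}\nu^2\max(1,R^{d/2-1})=n^{O(\eta)}\psi_n.$$
Since $\eta$ is arbitrary, the theorem follows. ∎

### 4.3. Proofs of the lower bounds

The square root of the error density is smooth. The squared Hellinger distance between two rotations of the error law therefore satisfies
$$\mathrm{Hel}^2(\theta+\zeta,\theta'+\zeta)\le Cd_c(\theta,\theta').\tag{4.9}$$

#### 4.3.1. Proof of Proposition 3.4

The field is a sum over finitely many scales. At each scale we discard groups of observations that have become nearly uniform, and we show that the remaining groups are sparse.

**Step 1: the field.** Choose $0<\eta\le\varepsilon/(d+2)$ such that $J=v/(\beta\eta)$ is an integer. For $0\le j\le J$, put
$$t_j=RA^{-1/\beta}n^{j\eta},\qquad A_j=(t_j/t_0)^\beta,\qquad\delta_j=t_j/A_j.$$
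Then $t_J=R$, $A_J=A$ and $\delta_0=t_0$. Moreover,
$$n^2(t_j\delta_j)^d\le n^{-2\varepsilon}\qquad(0\le j\le J).\tag{4.10}$$
Indeed, the left side is geometric in $j$, and (3.1) gives the bound at both ends. Fix an integer $M\ge2$ such that $t_0^{-d}n^{-M\varepsilon/2}\to0$.

Set $B_{J+1}=B$. Going down in $j$, let $B_j$ be the $(3M+2)t_j$-neighbourhood of $B_{j+1}$. Let $Z_j$ be the set of $z\in\mathbb Z^d$ such that $t_jz$ is within $(3M+1)t_j$ of $B_{j+1}$. Take $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\mathbb Z^d}\chi(\cdot-z)=1$. Define $W=\sum_{j=0}^JW_j$, where
$$W_j(y)=n^\eta A_j\sum_{z\in Z_j}\chi(y/t_j-z)\big(\xi_{j,z}+\langle\xi'_{j,z},y/t_j-z\rangle\big),$$
and the $\xi_{j,z}\in\mathbb R$ and $\xi'_{j,z}\in\mathbb R^d$ are independent standard Gaussians.

The field $W_j$ vanishes outside $B_j$, and $B_0$ lies within $CR$ of $B$. With probability $1-o(1)$, all coefficients are at most $\log n$ in absolute value. The derivatives of order $p$ of $W_j$ are then bounded by $C_pn^\eta(\log n)A_jt_j^{-p}$. Since $A_jt_j^{-\beta}=AR^{-\beta}$, interpolation between integer orders proves (i).

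We need one variance bound. Let the points $y_i$ form a set of diameter at most $3Mt_j$ that meets $B_{j+1}$, and let $k_i$ be integers. Every affine function $P$ satisfies, at these points,
$$P(y)=\sum_{z\in Z_j}\chi(y/t_j-z)\big(P(t_jz)+t_j\langle\nabla P,y/t_j-z\rangle\big).$$
Only boundedly many $z$ contribute. Apply the Cauchy–Schwarz inequality to $\sum_ik_iP(y_i)$, with $P=1$ and with $P$ a coordinate of $(y-y_1)/t_j$. This gives
$$\operatorname{Var}\Big(\sum_ik_iW_j(y_i)\Big)\ge cn^{2\eta}\Big(\Big|\sum_ik_i\Big|^2+\delta_j^{-2}\Big|\sum_ik_i(y_i-y_1)\Big|^2\Big).\tag{4.11}$$

**Step 2: counting neutral configurations.** A *molecule of level $-1$* is a single pair $(y,k)\in\mathbb R^d\times\mathbb Z$ with $0<|k|\le n^\eta$. For $j\ge0$, a *molecule of level $j$* is a list of such pairs, obtained by concatenating at most $M$ molecules of level $j-1$, which satisfies
$$\operatorname{diam}\{y_i\}\le3Mt_j,\qquad\sum_ik_i=0,\qquad|\mu|\le\delta_j,\quad\text{where }\mu=\sum_ik_iy_i.$$
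A list *occurs* if its points are design points with distinct indices.

Let $\Pi$ be the measure on lists which, on lists of length $p$, is $n^p$ times Lebesgue measure in the points and counting measure in the integers. The expected number of occurring lists in any set is at most its $\Pi$-measure. Also, $\Pi$ is multiplicative under concatenation.

Put $w_j=2^{j+3}n^{2+2\eta}$, and
$$\alpha_0=2n^{1+\eta}(6Mt_0)^d,\qquad\alpha_j=w_{j-1}(2\delta_{j-1})^d(6Mt_j)^d\quad(j\ge1).$$
By (4.10) and the choice of $\eta$, every $\alpha_j$ is at most $n^{-\varepsilon/2}$. We claim the following.

> For $j\ge0$, restrict $\Pi$ to molecules of level $j$. Its image under the map to $(y_1,\mu)$ has Lebesgue density at most $w_j$.

For $j=0$, neutrality forces the length $p$ to be at least $2$. Fix the integers and all points except $y_2$. The map $y_2\mapsto\mu$ has Jacobian $|k_2|^d\ge1$. Integrating $y_3,\dots,y_p$ within $3Mt_0$ of $y_1$, and summing over the integers, bounds the density by
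$$(2n^{1+\eta})^2\sum_{p\ge2}\alpha_0^{p-2}\le w_0.$$

For $j\ge1$, describe each constituent molecule by its first point and its vector $\mu$. These vectors add up, so the vector of the first constituent may be replaced by the total, with Jacobian one. Every further constituent has its first point within $3Mt_j$ of $y_1$, and so contributes a factor at most $\alpha_j$. The density is at most $w_{j-1}\sum_{p\ge1}\alpha_j^{p-1}\le w_j$. This proves the claim.

Let $\Omega$ be the event that, for every $0\le j\le J$, no set of diameter at most $3Mt_j$ contains $M$ occurring molecules of level $j-1$ with disjoint index sets. Molecules of level $j-1$ whose first point lies in a given ball of radius $3Mt_j$ have $\Pi$-measure at most $\alpha_j$. Consequently,
$$\mathbb P(\Omega^c)\le C\sum_{j=0}^Jt_j^{-d}\alpha_j^M\to0.$$

**Step 3: the clusters.** Fix a design in $\Omega$, and identify indices with their design points. Start from $I_{-1}=\{1,\dots,n\}$, whose singletons are the surviving clusters of level $-1$.

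Given $I_{j-1}$, join two of its points if their distance is at most $2t_j$. The connected components are the *clusters of level $j$*. Each is a union of surviving clusters of level $j-1$. The restrictions of $W_0+\dots+W_j$ to distinct clusters of level $j$ are independent, because no coefficient affects two of them.

For a cluster $\mathcal C$ of level $j$ and $k\in\mathbb Z^{\mathcal C}$, write
$$V_j(k)=\operatorname{Var}\Big(\sum_{i\in\mathcal C}k_i(W_0+\dots+W_j)(X_i)\Big).$$
Call $k$ *live* if $0<|k|\le n^\eta$ and $V_j(k)\le n^\eta$. The cluster *survives* if it meets $B_{j+1}$ and carries a live vector. Let $I_j$ be the union of the surviving clusters. Set $I=I_J$, split into its clusters of level $J$. Off $\Omega$, set $I=\emptyset$.

We prove two facts by induction on $j$.

(a) A cluster of level $j$ contains fewer than $M$ clusters of level $j-1$. It has at most $M^{j+1}$ points and diameter at most $3Mt_j$.

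(b) If it meets $B_{j+1}$, the nonzero entries of any live vector, with their points, form a molecule of level $j$ in some order.

By induction, each surviving cluster of level $j-1$ has diameter at most $t_j$ and contains a molecule of level $j-1$. This is also true of singletons when $j=0$. A cluster containing $M$ or more of them would contain a connected family of exactly $M$. That family has diameter at most $3Mt_j$, which $\Omega$ excludes. This proves (a).

Variances add over levels and over independent subclusters. For $j\ge1$, the restriction of a live vector to a subcluster is therefore zero or live. The nonzero restrictions are molecules of level $j-1$, by induction; for $j=0$ this holds by definition. Finally, $cn^{2\eta}>n^\eta$, so (4.11) forces $\sum k_i=0$ and $|\sum k_iX_i|\le\delta_j$. This proves (b).

Each cluster of $I$ thus has boundedly many points, has diameter at most $3MR$, and contains a molecule of level $J$. By Step 2, for a cube $Q$ of side at least $R$,
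$$\mathbb E\,\#\{i\in I:X_i\in Q\}\le Cw_J\delta_J^d|Q|\le n^{2+\varepsilon}(R/A)^d|Q|.$$
With (4.10), this proves (ii).

**Step 4: discarding observations.** Keep the design fixed in $\Omega$, and let $\varphi=f+W$. Consider the marginal law of $(\Theta_i)_{i\in I_{j-1}}$, and condition on $W_{j+1},\dots,W_J$. The response vectors of the clusters of level $j$ are then independent. On a cluster $\mathcal C$, the Fourier coefficient of their density at $k$ has modulus
$$e^{-V_j(k)/2}\prod_{i\in\mathcal C}|\rho_{k_i}|.$$
The size of $\mathcal C$ is bounded, and $\rho_k$ decays faster than any power. Hence
$$\sum_{k\ne0,\ k\text{ not live}}e^{-V_j(k)/2}\prod_{i\in\mathcal C}|\rho_{k_i}|=O(n^{-3}).\tag{4.12}$$

There are two kinds of nonsurviving clusters. If the cluster misses $B_{j+1}$, then $f$ and the coarser fields vanish on it, and its law depends on neither. Otherwise it has no live vector, and (4.12) puts its law within $O(n^{-3})$ of the uniform law in total variation.

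Now integrate out the coarser fields. The law of $(\Theta_i)_{i\in I_{j-1}}$ is within $O(n^{-2})$ of the product of the law of $(\Theta_i)_{i\in I_j}$ and a law that does not depend on $f$. Iterating over $j$, we obtain
$$\mathrm{TV}(\mathbb Q_f,\mathbb Q_{f'})\le O(n^{-2})+\mathrm{TV}(\mathbb Q_f^I,\mathbb Q_{f'}^I),$$
where the superscript denotes the marginal on $I$.

The clusters of $I$ are independent. By (b), all their live vectors satisfy $\sum k_i=0$. Rotating all the responses of one cluster by a common angle leaves such Fourier coefficients unchanged, so by (4.12) it changes the law by $O(n^{-3})$. We may therefore replace $f'$ by $f'+c_{\mathcal C}$ on each cluster, at a total cost $O(n^{-2})$.

Finally, condition on $W$. The responses are then independent, and (4.9) with the product inequality for the Hellinger distance gives (iii). ∎

#### 4.3.2. Proof of Theorem 3.5

By (4.9), the classical lower bound arguments [23, Chapter 2] apply unchanged. Assouad's lemma, with mean-zero bumps of width $r=n^{-1/(2s+d)}$ and height $cr^s$, gives the Sobolev bound $cn^{-2s/(2s+d)}$. One bump at $x$, of width $r=(L^2n)^{-1/(2\beta+d)}$ and height $cLr^\beta$, gives the Hölder bound for $a<\beta/d$.

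For the other bounds we use the method of two fuzzy hypotheses [23, Section 2.7.4]. Suppose two priors give mass $1-o(1)$ to two subsets of the class whose targets are at distance at least $\delta$, and that the resulting laws of the data are at total variation distance $o(1)$. Then the minimax squared risk is at least $c\delta^2$.

Fix a smooth bump $\omega$ with $\omega(0)=1$, supported where $|y|<\min(1/2,|x-x_0|)$.

**Sobolev balls.** We may assume $\kappa_w(s)<2s/(2s+d)$, which implies $2s<d$. Put $\bar s=\max(s,2)$ and fix
$$u>\frac{\kappa_w(s)}{2s}=\frac{2\bar s}{d(d+2\bar s-2s)}.$$
Let $R=n^{-u}$ and $A=n^{-3\varepsilon}R^{s-d/2}$. The condition on $u$ says that $1-ud<u(d/2-s)d/\bar s$. For small $\varepsilon$, we therefore have $A\ge1$, and (3.1) holds with $\beta=s$.

Let $B$ be the cube of side $R$ centred at $x$, and let $f=n^{2\varepsilon}A\,\omega((\cdot-x)/R)$. By (i), both $W$ and $f+W$ have $H^s$ norm $O(n^{-\varepsilon})$ with probability $1-o(1)$. By (ii), no point of $I$ lies in $B$, with probability $1-o(1)$. By (iii) with $c_{\mathcal C}=0$, the two laws of the data are at distance $o(1)$.

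The targets are separated, since with probability $1-o(1)$,
$$\|f\|_*\ge cn^{-\varepsilon}R^s,\qquad\|W\|_2\le Cn^{-2\varepsilon}R^s.$$
The risk is thus at least $cn^{-2su-2\varepsilon}$. Let $\varepsilon\downarrow0$ and then $u\downarrow\kappa_w(s)/(2s)$.

**Hölder balls with $a>\beta/d$.** The exponent of $\psi_n$ is continuous in $a$ on this range. It is therefore enough to construct, for small $\varepsilon$, priors on $\mathcal H(\beta,n^{O(\varepsilon)}L)$ that force an error at least $n^{-O(\varepsilon)}\psi_n$. We take $B=D$.

*Case 1: $\beta<1$.* Apply Proposition 3.4 with $A=1$ and $R=L^{-1/\beta}$. Condition (3.1) holds for small $\varepsilon$, because $nR^d=\lambda^{-d/\beta}$. Put $r=1$ if $d=1$, and $r=(\psi_n/L)^{1/\beta}$ if $d\ge2$. Then $R\le r\le1$, and
$$f=n^{-\varepsilon}\psi_n\,\omega((\cdot-x)/r)\in\mathcal H(\beta,L).$$
In (iii), take $f'=0$ and let $c_{\mathcal C}$ be the value of $f$ at a point of $\mathcal C$. Each summand is at most $C(n^{-\varepsilon}\psi_nR/r)^2$, and it vanishes outside a cube of side $Cr$. By (ii), the expected sum is at most
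$$Cn^{2-\varepsilon}R^{d+2}r^{d-2}\psi_n^2.$$
For $d=1$, we have $\psi_n\le n^{-1}R^{-3/2}$. For $d\ge2$, we have
$$n^2R^{d+2}r^{d-2}\psi_n^2=\lambda^{-2d/\beta}\psi_n^{(d-2+2\beta)/\beta}\le1.$$
In both cases the expected sum is $O(n^{-\varepsilon})$, so the laws of the data under $W$ and $f+W$ are at distance $o(1)$. For small $\varepsilon$, $\Delta(f)=n^{-\varepsilon}\psi_n$ dominates the bound $|\Delta(W)|\le2n^\varepsilon$ from (i). The claim follows.

*Case 2: $\beta\ge1$.* Set $R=1$ if $\beta\ge2$, and $R=\min\{1,n^{-1/d}\lambda^{1/(2-\beta)}\}$ otherwise. Then $LR^\beta\ge(nR^d)^{\max(\beta,2)/d}\ge1$. So (3.1) holds for
$$A=n^{\varepsilon\max(\beta,2)/d}LR^\beta.$$
Let $f=n^{2\varepsilon}A\,\omega((\cdot-x)/R)$. By (ii) and (iii), the laws of the data under $W$ and $f+W$ are at distance $o(1)$. By (i), their targets differ by at least $A\ge LR^\beta$, with probability $1-o(1)$. We have $LR^\beta=\psi_n$, except when $d=1$ and $R<1$.

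*Case 3: $d=1$, $1\le\beta<2$ and $R<1$.* Keep $R$ and $A$ from Case 2. Now $\psi_n=LR^{\beta-1/2}$. Place $N\asymp1/R$ disjoint intervals $[y_p,y_p+R]$ between $x_0$ and $x$. Let $\Gamma$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With independent fair bits $e_1,\dots,e_N$, set
$$f_e(y)=2\pi\lceil A\rceil\sum_{p=1}^Ne_p\,\Gamma((y-y_p)/R).$$
Since $\beta\ge1$, we have $f_e\in\mathcal H(\beta,CAR^{-\beta})$. We use the prior $f_e+W$.

Call an interval *free* if it contains no point of $I$. By (ii), at least $N/2$ intervals are free with probability $1-o(1)$. Changing any of the bits of the free intervals changes $f_e$ only by multiples of $2\pi$ at the points of $I$. By (iii), it changes the conditional law of the responses by at most $1/n$.

Given the design, the free bits are thus independent of the responses and of the other bits, up to $o(1)$ in total variation. Their sum is binomial and has no atom larger than $C/\sqrt N$. Every estimator therefore misses $\Delta(f_e)$ by at least $cA\sqrt N$ with probability at least $1/2$.

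For small $\varepsilon$, (i) gives $|\Delta(W)|\le2n^\varepsilon A=o(A\sqrt N)$ with probability $1-o(1)$. Since $A\sqrt N\ge c\psi_n$, the proof is complete. ∎

## 5. Conclusion

We have determined the minimax exponents for estimating the phase in circular regression, on Sobolev balls of fixed radius and on Hölder balls of growing radius. They show when a circular response is as informative as a real one, and how much is lost otherwise. Smoothness two plays a special role. Below it, rare close pairs of design points can carry information after local fitting has failed. From smoothness two on, they no longer improve the exponent.

Some questions remain open. Our bounds leave factors $n^{o(1)}$ undetermined, and they cover neither the critical radius $L=n^{\beta/d}$ nor Sobolev smoothness below one. The pair statistic uses the design law and the error law, and the rates for a rough unknown design may differ. Finally, some of our estimators search over a function class, and we have not shown that they can be computed efficiently.
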